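\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Sharp exponents in density theorems for disjoint curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a family of plane curves \emph{simple} if any two members meet at most once and are never tangent. It is shown that a simple family of $n$ curves with $\epsilon n^2$ disjoint pairs has two subfamilies of size $\epsilon n/\log^{O(1)}(2/\epsilon)$ such that no curve of one meets a curve of the other. The earlier bounds were of the form $\epsilon^{c}n$ with a large constant $c$. A logarithmic loss is unavoidable, even for $2$-monotone curves. For the version with $n$ red and $n$ blue curves, we prove the bound $\Omega(\epsilon^{3/2}n)$, which is tight up to a constant factor.
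\end{abstract}

\section{Introduction}

The \emph{disjointness graph} of a family of curves has the curves as vertices, and two of them are adjacent if they have no common point. We say that two subfamilies \emph{avoid} each other if no curve of one meets a curve of the other. A density theorem states that a disjointness graph with many edges yields two large subfamilies that avoid each other. Pach and Solymosi \cite{PS} proved such a theorem for segments, and Alon et al.\ \cite{APPRS} extended it to semi-algebraic sets. In this paper we determine the correct exponent in the density theorem for pseudo-segments.

By a \emph{curve} we mean a Jordan arc in the plane. A smooth curve is \emph{$t$-monotone} if it has a vertical tangent at fewer than $t$ interior points. A family of curves is \emph{simple}, or a family of \emph{pseudo-segments}, if any two members have at most one common point, and cross there if that point is interior to both. Suk proved the following in 2012.

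\begin{theorem}[\cite{Suk}]\label{suk}
Every simple family of $n$ $t$-monotone curves with at least $\epsilon n^2$ disjoint pairs has two subfamilies of size at least $\epsilon^{c_t}n$ that avoid each other, where $c_t$ depends only on $t$.
\end{theorem}

Fox, Pach, and Suk later removed the monotonicity assumption.

\begin{theorem}[\cite{FPS}]\label{fps}
There is an absolute constant $c$ with the following property. Let $0<\epsilon\le 1/2$, and let a simple family consist of $n$ red and $n$ blue curves, with at least $\epsilon n^2$ disjoint red--blue pairs. Then some red subfamily and some blue subfamily, each of size at least $\epsilon^cn$, avoid each other.
\end{theorem}

Suk and Zhou \cite{SZ} recently obtained a parity version for curves that cross boundedly many times. In all three papers, the exponent comes from a weak regularity lemma and is a large unspecified constant. Much more is known about crossing pairs. A simple family with $\epsilon n^2$ crossing pairs has two subfamilies of size $\Omega(\epsilon n)$ that cross completely \cite{FP} (see also \cite{HMST}). Our main result is that nearly the same holds for disjoint pairs.

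\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for $0<\epsilon\le1/2$, every simple family of $n$ curves with at least $\epsilon n^2$ disjoint pairs has two subfamilies of size at least
$$\frac{\epsilon n}{\log^C(2/\epsilon)}$$
that avoid each other.
\end{theorem}

\noindent In particular, for $s\le n$, a $K_{s,s}$-free disjointness graph of $n$ pseudo-segments has at most $sn\log^C(2n/s)$ edges. The logarithm cannot be removed.

\begin{theorem}\label{example}
For $0<\epsilon\le 1/8$, there are arbitrarily large $n$ and simple families of $n$ $2$-monotone curves with at least $\epsilon n^2$ disjoint pairs, in which no two subfamilies of size greater than $16\epsilon n/\log(1/\epsilon)$ avoid each other.
\end{theorem}

\noindent Thus, for every $t\ge2$, the best bound in Theorem \ref{suk} is $\epsilon n/\log^{\Theta(1)}(1/\epsilon)$ as $\epsilon\to0$. We do not determine the exact power of the logarithm.

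\subsection{Two families of curves}

In the setting of Theorem \ref{fps} the exponent is different, and here we find the answer up to a constant factor.

\begin{theorem}\label{two}
In Theorem \ref{fps}, the bound $\epsilon^cn$ can be replaced by $\Omega(\epsilon^{3/2}n)$. For every $\epsilon$, there are arbitrarily large examples in which this is best possible up to an absolute constant factor.
\end{theorem}

Theorems \ref{main} and \ref{two} both rest on a reduction to points and pseudolines, given in Section \ref{reduction}. In Section \ref{proofs} we use it to find a dense part of the disjointness graph, to which Theorem \ref{fps} can be applied with little loss. The examples are in Section \ref{constructions}.

Logarithms are to base 2, and all implied constants are absolute. A standard redrawing, which preserves the disjointness graph, lets us assume in Sections \ref{reduction} and \ref{proofs} that the curves are polygonal, that all common points are proper crossings, and that no three curves are concurrent.

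\section{A reduction to pseudolines}\label{reduction}

A \emph{pair} $(A,B)$ consists of two families of curves with no common member such that $A\cup B$ is simple. An \emph{edge} is an element $(a,b)\in A\times B$ with $a\cap b=\emptyset$. The number of edges is $e(A,B)$, and the \emph{degree} of a curve is the number of edges containing it. A \emph{subpair} is a pair $(A',B')$ with $A'\subset A$ and $B'\subset B$. Given a parameter $0<\gamma\le1/4$, the \emph{score} of a pair is
$$\phi(A,B)=\frac{e(A,B)^{1-\gamma}}{|A|+|B|}.$$

By \emph{pseudolines} we mean graphs of continuous functions $\mathbb R\to\mathbb R$ such that any two meet exactly once and cross there, and no three are concurrent. We call $(A,B)$ a \emph{gap pair} if there are pseudolines $\ell_b$ ($b\in B$), and points $p_a,q_a$ ($a\in A$) on none of them, such that the sets
$$U_a=\{b\in B: p_a\text{ is above }\ell_b\},\qquad V_a=\{b\in B: q_a\text{ is below }\ell_b\}$$
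have the following properties.
\begin{enumerate}
\item[(G1)] $U_a\cap V_a=\emptyset$, and $U_a\cup V_a$ is the set of curves in $B$ that cross $a$.
\item[(G2)] If $a,a'\in A$ cross, then $U_a\cap V_{a'}=\emptyset$ or $U_{a'}\cap V_a=\emptyset$.
\end{enumerate}
By (G1), $(a,b)$ is an edge exactly when $\ell_b$ separates $p_a$ from $q_a$. Subpairs of gap pairs are gap pairs, and a single edge is a gap pair. We always take the points and the crossings of the pseudolines to have distinct $x$-coordinates. This section is devoted to the following result.

\begin{theorem}\label{key}
Let $0<\gamma\le 1/4$, and let $(A,B)$ be a pair with $e\ge1$ edges and all degrees at most $\sqrt{e/8}$. Then there is a subpair $(A',B')$ with $\phi(A',B')\ge\gamma^{O(1)}\phi(A,B)$ such that $(A',B')$ or $(B',A')$ is a gap pair.
\end{theorem}

Passing to a subpair is a \emph{cheap step} if the score is multiplied by at least $\gamma^{O(1)}$. Since $\gamma\le1/4$, constant factors have this form. The proof consists of a bounded number of cheap steps. We keep the name $(A,B)$ for the current pair, and write $e=e(A,B)$ and $m=|A|+|B|$.

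A subpair with at least $\theta e$ edges, where $\theta\le1$, has score at least $\theta\phi(A,B)$. Hence it is cheap to split $A$ and $B$ into boundedly many classes and keep the best two. It is also cheap to pass to a subpair of maximum score. The resulting pair is \emph{extremal}, meaning that none of its subpairs has a larger score.

\begin{lemma}\label{split}
Let $(A,B)$ be extremal. Suppose that no two of the subpairs $(A_i,B_i)$ share a curve, and that each has at most $3e/4$ edges. Then together they have at most $(1-\gamma/4)e$ edges.
\end{lemma}

\begin{proof}
Let $(A_i,B_i)$ have $m_i$ curves and $e_i$ edges. By extremality, $(e_i/e)^{1-\gamma}\le m_i/m$. So $e_i/e\le (3/4)^\gamma m_i/m\le(1-\gamma/4)m_i/m$, and we sum over $i$.
\end{proof}

The next lemma is a form of the halving argument used for semilinear graphs in \cite{BCSTT}.

\begin{lemma}\label{order}
Given a linear order on $A\cup B$, one cheap step ensures that all of $A$ precedes all of $B$, or the reverse.
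\end{lemma}

\begin{proof}
Pass to an extremal subpair, and cut the order into two intervals of at most $2m/3$ curves each. By extremality, each interval spans at most $2e/3$ edges. By Lemma \ref{split}, at least $\gamma e/4$ edges run between the intervals. These edges lie in two subpairs of the required kind.
\end{proof}

As in \cite{Suk} and \cite{SZ}, we start by moving the endpoints of the two families apart. Here we need a separating curve that \emph{every} member crosses boundedly many times. For the rest of this section, the curves are regarded as lying on the sphere.

Let $(A,B)$ be as in Theorem \ref{key}, with maximum degree $\Delta$. Since $|B|\ge e/\Delta>\Delta$, some $g\in A$ crosses some $g'\in B$. Remove $g$, $g'$, and their neighbors from the pair. This destroys at most $(2\Delta+2)\Delta\le e/2$ edges, and every remaining curve crosses $g$ or $g'$.

Now fix the family $F=A\cup B\cup\{g,g'\}$. Its curves form a connected plane graph $G$, whose vertices are the endpoints and the crossings. Put a new vertex in each face of $G$ and join it by a \emph{spoke} to each corner of that face. This gives a triangulation $\mathcal T$, possibly with multiple edges. A \emph{fence} is a connected subgraph of $\mathcal T$ that consists of $g$, $g'$, at most four further curves of $F$, and at most two spokes, and that includes every curve of $F$ through an end of one of its spokes. A fence has a bounded number of faces. The following proof borrows the mod 2 filling argument of Gromov \cite{Gromov}.

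\begin{lemma}\label{fence}
For any nonnegative weights on the endpoints of the curves in $F$, there is a fence none of whose open faces contains more than $2/3$ of the total weight.
\end{lemma}

\begin{proof}
For each vertex $v$ of $G$, choose a path $\pi_v$ from $g\cap g'$ to $v$ that uses only $g$, $g'$, and one curve through $v$. For each new vertex $w$, obtain $\pi_w$ by adding one spoke $vw$ to $\pi_v$. For an edge $f=uv$ of $\mathcal T$, let $Z_f=\pi_u+f+\pi_v$, a cycle mod 2. Some fence $K_f$ contains both $f$ and $Z_f$.

Suppose that every $K_f$ has a \emph{heavy} face, containing more than $2/3$ of the weight. The cycle $Z_f$ is the mod 2 boundary of exactly two sets of triangles, and these are complementary. Let $S_f$ be the one that omits the triangles in the heavy face of $K_f$.

Let $\tau$ be a triangle with sides $f_1,f_2,f_3$. The mod 2 sum $S_{f_1}+S_{f_2}+S_{f_3}$ has boundary $f_1+f_2+f_3$, so it is $\{\tau\}$ or its complement. The three heavy faces contain a common weighted point $z$. Since $f_i\subset K_{f_i}$, the point $z$ is not a vertex of $\tau$. A triangle at $z$ is therefore different from $\tau$, and it belongs to no $S_{f_i}$. Hence $S_{f_1}+S_{f_2}+S_{f_3}=\{\tau\}$.

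Add these equations over all $\tau$. Each $S_f$ appears twice, so the left side is empty. The right side is the set of all triangles, a contradiction.
\end{proof}

\begin{lemma}\label{jordan}
After boundedly many cheap steps, either the pair is a single edge, or there is a closed Jordan curve $\Gamma$, bounding disks $D_A$ and $D_B$, such that
\begin{enumerate}
\item all endpoints of curves in $A$ are inside $D_A$, and all those of curves in $B$ are inside $D_B$, and
\item every curve in $A\cup B$ crosses $\Gamma$ at least twice and at most $72$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient every curve, so that it has a first and a second endpoint. Fix $i,j\in\{1,2\}$ and pass to an extremal subpair. If some degree is at least $\gamma e/32$, then $\phi(A,B)\le e/m\le32/\gamma$. A single edge has score $1/2$, so passing to it is cheap. Assume therefore that all degrees are smaller.

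Give the $i$th endpoint of each $a\in A$ and the $j$th endpoint of each $b\in B$ a weight equal to the degree of its curve. The total weight is $2e$. Take the fence from Lemma \ref{fence} and remove its curves from the pair, losing at most $\gamma e/8$ edges. The curves whose weighted endpoints lie in a given face span at most $2e/3$ edges. By Lemma \ref{split}, at least $\gamma e/8$ remaining edges have their weighted endpoints in different faces. So after a cheap step, the fence separates the $i$th endpoints of $A$ from the $j$th endpoints of $B$.

Do this for all four choices of $(i,j)$, and let $K$ be the union of the four fences. It is connected and consists of at most 18 curves and 8 spokes, so it has boundedly many faces. After another cheap step, the first endpoints of $A$ lie in a single face of $K$, and so do the second endpoints of $A$. These one or two faces contain no endpoint of $B$.

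Let $N$ be a thin neighborhood of $K$. Each curve in $A\cup B$ meets $N$ in at most 18 short transversal arcs. Removing $N$ from the one or two chosen faces leaves one or two disks. Take a much thinner neighborhood of a spanning tree of $K$ containing $g\cup g'$. Join each of the disks to it by one narrow bridge that lies in $N$ and misses the curves of $A\cup B$. The union is a disk $D_A$, and we let $\Gamma$ be its boundary. Each short arc crosses $\Gamma$ at most four times, and an arc through $g\cup g'$ crosses it at least twice.
\end{proof}

Since a single edge is a gap pair, we assume from now on that $\Gamma$ exists, and that it passes through no crossing. It cuts each curve into two \emph{tails}, which contain the endpoints, and some \emph{chords} of $D_A$ and $D_B$. A tail runs from its \emph{root} on $\Gamma$ to its \emph{tip}. Since the family is simple, two chords of the same disk cross exactly when their ends alternate on $\Gamma$.

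Consider a tail of a curve in $A$, with root $r$, and the chords of curves in $B$ that it crosses. Each of these chords separates the tip from $r$ in $D_A$, and its ends bound an open interval of $\Gamma\setminus\{r\}$. Any two of these intervals meet, since otherwise the two chords would cut off disjoint parts of $D_A$, both containing the tip. Hence all of the intervals have a common point. Choose one and call it the \emph{target} of the tail. (If there are no such chords, the target is arbitrary.) Define targets for the tails of $B$ symmetrically.

The \emph{markers} of a curve are its crossings with $\Gamma$, numbered along the curve, followed by its two targets. We choose the targets so that all markers are distinct, and we order $\Gamma$ linearly by cutting it at some other point. Split $A$ and $B$ according to the number of markers of a curve and their order on $\Gamma$. Then, for each $k,l\le74$, apply Lemma \ref{order} to the order given by the $k$th markers of $A$ and the $l$th markers of $B$. After these cheap steps we have:
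\begin{enumerate}
\item[(H)] The relative order on $\Gamma$ of the numbered markers of $a$ and $b$ is the same for all $(a,b)\in A\times B$.
\end{enumerate}
In particular, for each $k$, the $k$th markers of one family lie on an arc of $\Gamma$ that contains no marker of the other family.

The pair has an edge, so by (H) no chord of a curve in $A$ crosses a chord of a curve in $B$. The tails of $A$ and of $B$ lie in different disks. Thus every crossing between $a\in A$ and $b\in B$ lies on exactly one tail. We say that $(a,b)$ has \emph{type} $\mathsf A_i$ if this is the $i$th tail of $a$, and type $\mathsf B_j$ if it is the $j$th tail of $b$.

Suppose that type $\mathsf A_i$ occurs. By (H), for all $a$ and $b$, some chords of $b$ in $D_A$ separate the root of the $i$th tail of $a$ from its target. These chords are pairwise disjoint. Call the one nearest to the root the \emph{$\mathsf A_i$-gate} of $b$. By (H), its number along $b$ does not depend on $a$ or $b$. If the tail crosses $b$, then it crosses one of these chords, and it must reach the gate first. Hence the tail can cross $b$ only at the gate.

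We may therefore picture $D_A$ as a square. The roots of the $i$th tails are on the bottom side, their targets are on the top side, and the gates join the left side to the right side, all in the same direction. In this picture,
\begin{equation}\label{gate}
(a,b)\text{ has type }\mathsf A_i\iff\text{the $i$th tip of $a$ is above the $\mathsf A_i$-gate of }b .
\end{equation}
The $\mathsf B_j$-gates of the curves in $A$ are defined symmetrically, in $D_B$.

For two different types $\mathsf S$ and $\mathsf T$ that both occur, define a digraph $G(\mathsf S,\mathsf T)$ on $A\cup B$. Put $a\to b$ if $(a,b)$ has type $\mathsf S$, and $b\to a$ if $(a,b)$ has type $\mathsf T$. If this digraph is acyclic, then Lemma \ref{order}, applied to a topological order, eliminates one of the two types in a cheap step. Otherwise it has a shortest directed cycle
\begin{equation}\label{cycle}
a_1\to b_1\to a_2\to b_2\to\cdots\to a_k\to b_k\to a_1 .
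\end{equation}
Here $k\ge2$, and by minimality there are no other arcs among these vertices.

\begin{lemma}\label{acyclic}
If types $\mathsf A_i$ and $\mathsf B_j$ both occur, then $G(\mathsf A_i,\mathsf B_j)$ is acyclic.
\end{lemma}

\begin{proof}
Suppose not, and consider the cycle (\ref{cycle}). In this proof, the tail and gate of $a_s$ are its $i$th tail and $\mathsf B_j$-gate, and those of $b_s$ are its $j$th tail and $\mathsf A_i$-gate. For $s\ne t$, the tip of $a_s$ is above the gate of $b_s$ and below the gate of $b_t$, and the opposite holds for the tip of $a_t$. So the gates of $b_1,\dots,b_k$ pairwise cross. Likewise, the gates of $a_1,\dots,a_k$ pairwise cross. Consequently there are no further crossings among the $a_s$, or among the $b_s$.

Let $X\subset D_A$ be the union of the tails of the $a_s$ and the gates of the $b_s$. Let $Y\subset D_B$ be the union of the tails of the $b_s$ and the gates of the $a_s$. Both sets are connected. Thicken $\Gamma$ into a thin annulus, so that the two disks become disjoint. Let $\alpha_s$ be the part of $a_s$ between its tail and its gate, and define $\beta_s\subset b_s$ in the same way. Recall that chords from different families do not cross, and that a tail meets a curve of the other family only at its gate. So the $2k$ arcs $\alpha_s,\beta_s$ are pairwise disjoint, join $X$ to $Y$, and meet $X\cup Y$ only at their ends.

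Contracting spanning trees of $X$ and $Y$ gives two points joined by $2k$ noncrossing arcs. Hence the cyclic order in which the arcs leave $X$, read along the boundary of $D_A$, agrees up to reversal with the order in which they leave $Y$.

We compute the order at $X$. Let the left ends of the gates, from bottom to top, belong to $b_{s_1},\dots,b_{s_k}$. The right ends come in the opposite order. For $u<v$, the region below the gates of both $b_{s_u}$ and $b_{s_v}$ is bounded above by the left part of the former, followed by the right part of the latter. The tails of $a_{s_u}$ and $a_{s_v}$ are disjoint, and leave this region through these two parts respectively. So the root of $a_{s_u}$ is to the left of the root of $a_{s_v}$. Either all $\beta_s$ start at left ends of gates, or all start at right ends. In both cases the counterclockwise order at $X$ is
$$\alpha_{s_1},\dots,\alpha_{s_k},\beta_{s_k},\dots,\beta_{s_1}.$$
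Thus $\alpha_s$ and $\beta_t$ can be cyclically adjacent only if $s=t$. The same computation at $Y$ shows that they can be adjacent only if $s\equiv t+1\pmod k$. Some $\alpha_s$ is adjacent to some $\beta_t$, and $k\ge2$, so we have a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{key}.} Apply Lemmas \ref{acyclic} and \ref{order} for each $(i,j)$. Afterwards the types that occur are all among $\mathsf A_1,\mathsf A_2$, or all among $\mathsf B_1,\mathsf B_2$. By symmetry, assume the former.

The gates of one type can be turned into pseudolines as follows. Prolong them to the right of the square, repeatedly swapping two neighbors that have not yet crossed, until all pairs have crossed. The resulting arrangement is isomorphic to a wiring diagram with the same top and bottom faces (see \cite{Goodman} and \cite[Chapter 6]{Felsner}). This gives pseudolines $\ell_b$, and an image of each tip, with all above--below relations preserved. There are four cases.

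\medskip
\noindent\emph{Case 1.} At most one type occurs. If $\mathsf A_i$ occurs, take the pseudolines given by its gates. Let $p_a$ be the image of the $i$th tip of $a$, and put $q_a$ above all the pseudolines. If no type occurs, take any pseudolines, with $p_a$ below and $q_a$ above all of them. Then (G1) follows from (\ref{gate}), and (G2) holds because every $V_a$ is empty.

\medskip
\noindent\emph{Case 2.} Both types occur, and the $\mathsf A_1$-gate and the $\mathsf A_2$-gate are different chords. Suppose that $G(\mathsf A_1,\mathsf A_2)$ has a shortest cycle (\ref{cycle}). As in the first paragraph of the last proof, the $\mathsf A_1$-gates of $b_1$ and $b_2$ cross, and so do their $\mathsf A_2$-gates. This is impossible in a simple family. So the digraph is acyclic, and a cheap step leads to Case 1.

\medskip
\noindent\emph{Case 3.} The two gates coincide, and the first and second roots lie on the same side of them. Then $(a,b)$ has type $\mathsf A_i$ exactly when the image $z_i(a)$ of the $i$th tip is above $\ell_b$. After a cheap step, and by symmetry, $z_1(a)$ is to the left of $z_2(a)$ for all $a$. If $b\to a\to b'$ in $G(\mathsf A_1,\mathsf A_2)$, then $\ell_{b'}$ is below $\ell_b$ at the abscissa of $z_1(a)$ and above it at that of $z_2(a)$. Hence $\ell_{b'}$ is above $\ell_b$ near $+\infty$. So the digraph is acyclic, and again a cheap step leads to Case 1.

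\medskip
\noindent\emph{Case 4.} The two gates coincide, with the first roots below them and the second roots above them. Let $p_a$ and $q_a$ be the images of the first and second tips of $a$. Then $U_a$ and $V_a$ record the types $\mathsf A_1$ and $\mathsf A_2$, which gives (G1).

To check (G2), let $b\in U_a\cap V_{a'}$ and $b'\in U_{a'}\cap V_a$. By (G1), both tips of $a$ are above the gate of $b$ and below the gate of $b'$, and the opposite holds for both tips of $a'$. So the two gates cross and divide $D_A$ into four regions. One of the left and right regions, say $Q$, contains the tips of $a$, and the other, $Q'$, contains those of $a'$. By (H), the arcs of $\Gamma$ bounding $Q$ and $Q'$ contain no marker of $A$.

The chords of $a'$ cross neither gate and have no end on the boundary of $Q$, so they miss $Q$. The tails of $a'$ pass directly from the bottom and top regions into $Q'$. Thus $a'$ misses $Q$, and similarly $a$ misses $Q'$. Close up $a$ by an arc in $Q$, and $a'$ by an arc in $Q'$. This creates no new intersection between them. Two closed curves on the sphere cross an even number of times, so $a$ and $a'$ do not cross. This proves (G2). $\hfill\square$

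\section{Proofs of the density theorems}\label{proofs}

We use Theorem \ref{fps} in the following form.
\begin{enumerate}
\item[(D)] If a pair $(A,B)$ has $m$ curves and at least $\eta m^2$ edges, then some subfamilies of $A$ and of $B$, each of size at least $\eta^{O(1)}m$, avoid each other.
\end{enumerate}
Indeed, the smaller of $A$ and $B$ has at least $\eta m$ curves. Take it together with equally many curves of highest degree from the larger one, and apply Theorem \ref{fps}.

The score $\phi(G)$ of a graph with $m$ vertices and $e$ edges is $e^{1-\gamma}/m$. We need a variant of the regularization lemma of Erd\H os and Simonovits \cite{ES}.

\begin{lemma}\label{regular}
Every graph $G$ with an edge has an induced subgraph $H$ with $\phi(H)\ge\gamma\phi(G)/4$ and maximum degree at most $64\gamma^{-2}e(H)/|V(H)|$.
\end{lemma}

\begin{proof}
We may assume that $G$ has the largest score among its induced subgraphs. Let $X$ be the set of vertices of degree greater than $16e/(\gamma m)$, so that $|X|\le\gamma m/8$. If $X$ is empty, take $H=G$. Otherwise, let $e_X$ be the number of edges meeting $X$. Add to $X$ the $\lceil (m-|X|)/2\rceil$ other vertices with the most neighbors in $X$. The resulting set has at most $(1+\gamma/4)m/2$ vertices and spans at least $e_X/2$ edges. Comparing scores gives
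$$e_X/e\le(e_X/e)^{1-\gamma}\le2^{-\gamma}(1+\gamma/4)\le(1-\gamma/2)(1+\gamma/4)\le1-\gamma/4 .$$
So $H=G-X$ has at least $\gamma e/4$ edges, and both claims follow.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Set $\gamma=1/(4\log(2/\epsilon))$, and write $x\gtrsim y$ for $x\ge\gamma^{O(1)}y$. We must find two subfamilies of size $\gtrsim\epsilon n$ that avoid each other.

The disjointness graph has score at least $\epsilon n^{1-2\gamma}$. Consider any subgraph of it with $m$ vertices, $e$ edges, and score $\phi\gtrsim\epsilon n^{1-2\gamma}$. From $e\le m^2$ we get $e^{1-2\gamma}\ge\phi^2$, so $(e/n^2)^{1-2\gamma}\gtrsim\epsilon^2$. Hence $(e/n^2)^\gamma\gtrsim\epsilon^{4\gamma}\ge1/2$. Since $e/m=\phi e^\gamma$, we obtain
\begin{equation}\label{ratio}
\phi n^{2\gamma}\ge e/m\gtrsim\phi n^{2\gamma}.
\end{equation}

Let $H$ be the induced subgraph given by Lemma \ref{regular}, and let $\Delta$ be its maximum degree. By (\ref{ratio}), $\Delta\gtrsim\epsilon n$. Split the curves of $H$ into a pair $(A,B)$ that keeps at least half of the edges. We will make boundedly many cheap steps. By (\ref{ratio}) and Lemma \ref{regular}, every pair that we reach satisfies $e/m\gtrsim\Delta$.

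If one of these pairs has $e\le32\Delta^2/\gamma$, then $e/m^2=(e/m)^2/e\gtrsim1$ and $m\ge e/m\gtrsim\epsilon n$, so (D) finishes the proof. Suppose, for a contradiction, that $e>32\Delta^2/\gamma$ for all of them. Then removing at most $4\Delta$ curves always destroys at most $\gamma e/8$ edges. Also, Theorem \ref{key} applies, so we may assume that $(A,B)$ is an extremal gap pair.

\medskip
\noindent\emph{Step 1.} By (G2), there is a tournament on $A$ such that $U_a\cap V_{a'}=\emptyset$ whenever $a\to a'$ and the two curves cross. Weight each $a\in A$ by its degree, so that the total weight is $e$. By averaging, any set of weight $w>0$ has a member whose weight, together with that of its in-neighbors, is at least $w/2$. Hence the vertices whose out-neighbors weigh more than $3e/4$ have total weight less than $e/2$. The same holds for in-neighbors. So there is an $a_0\in A$ whose out-neighbors and in-neighbors each weigh at most $3e/4$.

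Remove $a_0$ and the at most $\Delta$ curves of $A\cup B$ disjoint from it. The rest of $A$ splits into the out-neighbors $A^+$ and the in-neighbors $A^-$ of $a_0$. The rest of $B$ splits into $U=U_{a_0}$ and $V=V_{a_0}$. By Lemma \ref{split}, applied to $(A^+,V)$ and $(A^-,U)$, one of $(A^+,U)$ and $(A^-,V)$ has at least $\gamma e/16$ edges. In the first of these all the sets $V_a$ become empty, and in the second all the sets $U_a$ do. Pass to this subpair. In the second case, also reflect in the $x$-axis and exchange $p_a$ with $q_a$. Now $(a,b)$ is an edge exactly when $p_a$ is below $\ell_b$.

\medskip
\noindent\emph{Step 2.} Pass to an extremal subpair again, and order $B$ by the heights of the pseudolines near $-\infty$. Choose $b_0$ of positive degree so that the curves before it lie in at most $e/2$ edges, and so do the curves after it. Take an edge $(a_0,b_0)$, and remove all neighbors of $a_0$ and $b_0$.

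Every remaining point $p_a$ is above $\ell_{b_0}$. Every remaining $\ell_b$ passes below $p_{a_0}$, so it is below $\ell_{b_0}$ at that abscissa. If $\ell_b$ starts above $\ell_{b_0}$, then it stays below $\ell_{b_0}$ to the right of $p_{a_0}$. In that case all remaining neighbors of $b$ have their points to the left of $p_{a_0}$. If $\ell_b$ starts below $\ell_{b_0}$, then these points are all to the right. So the remaining edges lie in two subpairs that share no curve and have at most $e/2$ edges each. At least $(1-\gamma/8)e$ edges remain, which contradicts Lemma \ref{split}. $\hfill\square$

\medskip

For Theorem \ref{two} we cannot bound the number of disjoint pairs inside $A$, so Step 1 is not available. Instead we count the edges of a gap pair directly. We combine the sampling method of Clarkson et al.\ \cite{CEGSW} with an argument of Fox et al.\ \cite{FPSSZ} that is based on Haussler's packing lemma.

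\begin{lemma}[\cite{Haussler}; see {\cite[Section 5.3]{Mat}}]\label{packing}
Suppose that a set system on $k$ elements has $O(z^2)$ traces on every set of $z\ge1$ elements, and let $0<\delta\le k$. Then any collection of its sets whose pairwise symmetric differences have size greater than $\delta$ has at most $c'(k/\delta)^2$ members. Here $c'$ depends only on the implied constant.
\end{lemma}

\begin{lemma}\label{count}
Let $(A,B)$ be a gap pair with $m$ curves, $e\ge1$ edges, and maximum degree $\Delta$. Suppose that no subpair with $s$ curves on each side has $s^2/2$ or more edges. Then for every integer $r\ge1$,
$$e\le r\Delta^2+O\left(srm+m\sqrt{sm/r}\right).$$
\end{lemma}

\begin{proof}
We first show that every subpair satisfies
\begin{equation}\label{weak}
e(A',B')=O\left(s|B'|+|A'|\sqrt{s|B'|}\right).
\end{equation}
For three points in left-to-right order, the patterns above--below--above and below--above--below cannot both be realized, since the two pseudolines would cross twice. By the Sauer--Shelah lemma, the pseudolines split any $2z$ points in $O(z^2)$ ways. So Lemma \ref{packing} applies to the neighborhoods $N(b)\subset A'$, $b\in B'$.

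Put $\delta=|A'|\sqrt{c's/|B'|}$. We claim that some $b\in B'$ has $|N(b)|\le s+2\delta$. This is clear if $\delta\ge|A'|$. Otherwise, a maximal collection as in Lemma \ref{packing} has at most $|B'|/s$ members. So for some $b$, there are $s$ curves $b'\in B'$ with $|N(b)\triangle N(b')|\le\delta$. If $|N(b)|>s+2\delta$, then each of them is adjacent to at least half of $N(b)$. Together with the best $s$ curves of $N(b)$, they form a forbidden subpair. This proves the claim. Deleting such curves $b$ one at a time and summing gives (\ref{weak}).

Choose $r$ of the pseudolines independently and uniformly at random. Draw a vertical segment up and down from each crossing of the sample, until it hits a sampled pseudoline. This divides the plane into $O(r^2)$ \emph{trapezoids}, each defined by at most four pseudolines. For a trapezoid $\tau$, let $A_\tau$ be the set of $a$ with $p_a\in\tau$ or $q_a\in\tau$. Let $B_\tau$ be the set of $b$ for which $\ell_b$ meets the interior of $\tau$.

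Suppose that one more random pseudoline is added. By symmetry, each trapezoid of the new decomposition is absent from the old one with probability at most $4/(r+1)$. Moreover, no more trapezoids are destroyed than are created. It follows that $\mathbb E\sum_\tau|B_\tau|=O(rm)$, and that the trapezoid $\tau$ containing a fixed point has $\mathbb E|B_\tau|=O(m/r)$. We divide the edges $(a,b)$ into three classes.

The first class consists of the edges for which $a$ has a sampled neighbor. Its expected size is at most $e\cdot r\Delta/|B|\le r\Delta^2$.

The second class consists of the edges that lie in some $(A_\tau,B_\tau)$. By (\ref{weak}) and Jensen's inequality, its expected size is $O(srm+m\sqrt{sm/r})$.

For any other edge, $p_a$ and $q_a$ lie in the same face $f$ of the sampled arrangement, and $\ell_b$ meets $f$. The projection of $\ell_b\cap f$ to the $x$-axis is an interval $I_b$. Vertical sections of $f$ are connected, and $\ell_b$ misses the trapezoids of $p_a$ and $q_a$, so $I_b$ contains neither of their abscissas. The part of $f$ to the left of $I_b$ lies on one side of $\ell_b$, and so does the part to the right. Since $\ell_b$ separates $p_a$ from $q_a$, we conclude that
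\begin{enumerate}
\item[(i)] these two parts are nonempty and lie on opposite sides of $\ell_b$, and
\item[(ii)] $I_b$ is contained in the interval $J_a$ between the abscissas of $p_a$ and $q_a$.
\end{enumerate}
Let $A_f$ be the set of $a$ with $p_a,q_a\in f$. Let $B_f$ be the set of $b$ for which $\ell_b$ meets $f$ and satisfies (i). Conversely, every $(a,b)\in A_f\times B_f$ with $I_b\subset J_a$ is an edge.

Among these containments, discard for each $b$ the $s$ in which $J_a$ begins furthest to the left, and for each $a$ the $s$ in which $I_b$ ends furthest to the left (or all, if there are fewer). If some $(a,b)$ survived, then each of the $s$ intervals $J_{a'}$ discarded at $b$ would contain each of the $s$ intervals $I_{b'}$ discarded at $a$. This would be a forbidden subpair. So there are at most $s(|A_f|+|B_f|)$ containments. A pseudoline meets at most $r+1$ faces, and hence the third class has $O(srm)$ edges.
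\end{proof}

\noindent\emph{Proof of the bound in Theorem \ref{two}.} Set $\gamma=1/4$, so that a cheap step loses only a constant factor. A pair with $m$ curves and $e=\eta m^2$ edges has $\phi^2=\eta^{3/2}m$, and the red--blue pair has $\phi^2\ge\epsilon^{3/2}n/4$. So it suffices to find avoiding subfamilies of size $\Omega(\eta^{3/2}m)$ after boundedly many cheap steps. By (D), we may assume at each stage that $\eta$ is less than a small absolute constant.

By Lemma \ref{regular}, we may assume that the maximum degree $\Delta$ is $O(e/m)$, so that $\Delta^2=O(\eta e)$. Then Theorem \ref{key} applies. Using Lemma \ref{regular} once more, we obtain a gap pair with $\Delta^2=O(\eta e)$.

Let $s\ge2$ be the least integer for which the hypothesis of Lemma \ref{count} holds, and set $r=\lceil\eta^{-1/2}\rceil$. Then $r\Delta^2\le e/2$, so
$$\eta m^2=O\left(s\eta^{-1/2}m+s^{1/2}\eta^{1/4}m^{3/2}\right).$$
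Whichever term is larger, we get $s=\Omega(\eta^{3/2}m)$. By the choice of $s$, some subpair with $s-1$ curves on each side has at least $(s-1)^2/2$ edges. Applying (D) to it gives avoiding subfamilies of size $\Omega(s)$. $\hfill\square$

\section{Families with no large avoiding subfamilies}\label{constructions}

\noindent\emph{Proof of sharpness in Theorem \ref{two}.} By Erd\H os's grid construction (see \cite[Chapter 4]{Lectures}), for some $N=\Theta(\epsilon^{-3/2})$ there are $N$ points and $N$ lines with at least $\epsilon N^2$ incidences. Rotate so that no line is vertical and the points have distinct abscissas. The blue curves are the parts of the lines in a wide vertical strip around the points.

For each point $P$, take a rectangle whose left side passes through $P$ and meets all blue segments, and whose other sides miss them. These rectangles can be chosen nested. The red curve of $P$ is the boundary of its rectangle with a tiny open piece around $P$ removed. The family is simple, and a red curve misses a blue one exactly when the point lies on the line.

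Replace each curve by $k$ nearby parallel copies, and put $n=kN$. There are at least $\epsilon n^2$ disjoint red--blue pairs. Two points lie on at most one line. So if a red and a blue subfamily avoid each other, one of them has at most $k=O(\epsilon^{3/2}n)$ curves. $\hfill\square$

\medskip

The next construction was suggested by the $K_{2,2}$-free point--rectangle configurations with superlinearly many incidences (see \cite{BCSTT}).

\medskip
\noindent\emph{Proof of Theorem \ref{example}.} Let $d\ge2$. For $S\subset\{1,\dots,d\}$, put
$$x_S=\sum_{i\in S}4^i,\qquad y_S=\sum_{i\in S}4^{-i}.$$
Let $S\ne T$, and let $i$ and $j$ be the largest and smallest elements of $S\triangle T$. Then $|x_T-x_S|>\frac23 4^i$ and $|y_T-y_S|>\frac23 4^{-j}$. The product exceeds 1 if $i>j$, and equals 1 if $i=j$. Thus
\begin{equation}\label{product}
|x_T-x_S|\,|y_T-y_S|\ge1,\quad\text{with equality exactly when }|S\triangle T|=1.
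\end{equation}

Let $W=4^{d+1}$ and let $L$ be sufficiently large. For each $S$ of even size, the curve $\alpha_S$ starts at $(y_S-L,-x_S)$ and goes up to height $L-y_S$. It then goes right until it meets the hyperbola branch
$$y=y_S+\frac1{x-x_S},\qquad x>x_S,$$
and follows this branch to the abscissa $L+y_S$. Finally it goes down to height $-y_S$, and left to $(W+x_S,-y_S)$. For each $T$ of odd size, let $\beta_T$ be the polygonal path with vertices
$$(x_T,y_T),\ (x_T,-x_T),\ (x_T-2L,-x_T),\ (x_T-2L,x_T-L),\ (W+x_T,x_T-L),\ (W+x_T,-y_T).$$

If $x_T<x_{T'}$, then the last segment of $\beta_T$ crosses the fourth segment of $\beta_{T'}$, and these curves have no other common point.

Next let $y_S<y_{S'}$. If $x_S>x_{S'}$, then the hyperbolic parts of $\alpha_S$ and $\alpha_{S'}$ cross exactly once. If $x_S<x_{S'}$, then these parts are disjoint, and the top segment of $\alpha_{S'}$ crosses the hyperbolic part of $\alpha_S$. In both cases there is no other common point.

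Finally, put $u=x_T-x_S$ and $v=y_T-y_S$. The curves $\alpha_S$ and $\beta_T$ can meet only as follows.
\begin{enumerate}
\item The second segment of $\beta_T$ crosses the first segment of $\alpha_S$. This happens when $u<0$.
\item The two last segments cross. This happens when $u>0$ and $v<0$.
\item The first segment of $\beta_T$ meets the hyperbola. This happens when $u>0$ and $uv\ge1$.
\end{enumerate}
By (\ref{product}), exactly one of these occurs. It is a proper crossing unless $T=S\cup\{i\}$ for some $i$, in which case $\beta_T$ starts on $\alpha_S$. Shorten each $\beta_T$ slightly at its start. We obtain a simple family of $2^d$ curves whose only disjoint pairs are the $d2^{d-2}$ pairs $\{\alpha_S,\beta_{S\cup\{i\}}\}$ with $i\notin S$. Its disjointness graph has no 4-cycle, since a common neighbor of $\alpha_S$ and $\alpha_{S'}$ must be $\beta_{S\cup S'}$.

For small $\mu>0$, the function $x+\mu y$ first increases and then decreases along each $\alpha_S$, and does the opposite along each $\beta_T$. So after a shear and a slight rounding of the corners, all curves are 2-monotone. Replace each curve by $k$ nearby 2-monotone copies that cross one another exactly once, and put $n=2^dk$. There are $d2^{-d-2}n^2$ disjoint pairs. Because there was no 4-cycle, no two subfamilies of size greater than $k$ avoid each other.

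Take the largest $d\ge2$ with $d2^{-d-2}\ge\epsilon$. Then $\epsilon>(d+1)2^{-d-3}$, so $\log(1/\epsilon)<2(d+1)$ and
$$k=2^{-d}n<\frac{8\epsilon n}{d+1}<\frac{16\epsilon n}{\log(1/\epsilon)},$$
as required. $\hfill\square$

\section{Concluding Remarks}

Each use of Lemma \ref{split} costs a logarithmic factor in Theorem \ref{main}, so our constant $C$ is large. Theorem \ref{example} shows only that $C\ge1$.

\begin{problem}
Does every simple family of $n$ curves with $\epsilon n^2$ disjoint pairs have two subfamilies of size $\Omega(\epsilon n/\log(2/\epsilon))$ that avoid each other?
\end{problem}

The curves in Theorem \ref{example} each turn back once, which leaves the case $t=1$ of Theorem \ref{suk} undecided up to the logarithmic factor.

\begin{problem}
For simple families of $1$-monotone curves, can the bound in Theorem \ref{main} be improved to $\Omega(\epsilon n)$?
\end{problem}

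\end{document}
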